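\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\def\remark{\refstepcounter{thm}\bigskip\noindent{\bf Remark \thethm}\ }
\newcommand{\preuve}[1][\!\!]{\bigskip\noindent{\bf Proof #1. \ }}
\def\fin{\hfill$\Box$\medskip}
\def\R{\mathbb R}\def\EE{\mathbb E}\def\D{\partial}\def\eps{\varepsilon}
\def\mm{{\cal M}}\def\LL{{\cal L}}\def\dd{{\cal D}}\def\ee{{\cal E}}
\def\nn{{\cal N}}\def\rr{{\cal R}}
\def\norm#1{\left\Vert#1\right\Vert}
\def\Hess{{\rm Hess}\,}\def\Id{{\rm Id}}

\title{Dimension-free hypocoercivity for the linear relaxation Boltzmann equation with a degenerate collision frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the linear relaxation Boltzmann equation in a confining potential with bounded Hessian. The collision frequency is a bounded measurable function of the position, which may vanish on a large set. Under the geometric control condition we prove exponential decay toward the global Maxwellian, at an explicit rate which does not depend on the dimension. The rate is linear in the Poincar\'e constant, and this order is optimal. When the third derivatives of the potential are bounded, the rate is also polynomial in the control constant. The proof combines a dimension-free averaging lemma with a study of level sets.
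\end{abstract}

\section{Introduction.}

We are interested in the rate of return to equilibrium for the equation
\begin{equation}\label{LIB}
\left\{\begin{array}{l}
\D_tf+v\cdot\nabla_xf-\nabla V(x)\cdot\nabla_vf=\gamma(x)(\rho\mu_\infty-f),\\
f|_{t=0}=f_0,
\end{array}\right.
\end{equation}
where $x,v\in\R^d$, $\rho=\int f\,dv$ and $\mu_\infty(v)=(2\pi)^{-d/2}e^{-|v|^2/2}$. The collision frequency $\gamma$ is a Borel function with $0\le\gamma\le\bar\gamma$, for some $\bar\gamma>0$. Where it vanishes, the particles follow the Hamiltonian flow $\Phi_t(x,v)=(x_t,v_t)$ of $H=V(x)+|v|^2/2$.

The potential is smooth, with $e^{-V}\in L^1$ and $-L\,\Id\le\Hess V\le L\,\Id$. We put
$$
\rho_\infty=\frac{e^{-V}}{\int e^{-V}dx},\qquad \mm=\rho_\infty\mu_\infty,\qquad
\norm f_{B^2}^2=\iint f^2\mm^{-1}dxdv .
$$
We make two assumptions. The first is the Poincar\'e inequality, with a constant $\alpha>0$:
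\begin{equation}\label{PI}
\alpha\int\varphi^2\rho_\infty\,dx\le\int|\nabla\varphi|^2\rho_\infty\,dx
\qquad\text{whenever }\int\varphi\rho_\infty\,dx=0 .
\end{equation}
The second is the geometric control condition: for some $T>0$ and $\theta\in(0,1]$,
\begin{equation}\label{GCC}
\frac1T\int_0^T\gamma(x_t)\,dt\ge\theta\bar\gamma\qquad\text{for almost every }(x,v).
\end{equation}
No regularity or connectedness of $\{\gamma>0\}$ is required. For example, if $V=|x|^2/2$ and $\Omega$ is any Borel set with $\Omega\cup(-\Omega)=\R^d$, then $\gamma=\bar\gamma1_\Omega$ satisfies (\ref{GCC}) with $T=2\pi$ and $\theta=1/2$.

Throughout, $C$, $c$ and $N$ are positive numerical constants. In particular they do not depend on $d$. Here is the main result.

\begin{thm}\label{main}
Assume (\ref{PI}) and (\ref{GCC}), and let $E=e^{T\sqrt L}/\theta$. For every $f_0\in B^2$ of integral $1$, the solution of (\ref{LIB}) satisfies
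$$
\norm{f(t)-\mm}_{B^2}\le2e^{-\lambda t}\norm{f_0-\mm}_{B^2},\qquad
\lambda=\frac1A\,\frac{\alpha\bar\gamma}{L+\bar\gamma^2},
$$
with $A=\exp(CE^7)$. If moreover
\begin{equation}\label{L3}
|\Hess V(x)-\Hess V(y)|_{HS}\le L_3|x-y|
\end{equation}
for the Hilbert--Schmidt norm, one can take $A=C\big((1+L_3L^{-3/2})E\big)^N$.
\end{thm}

Condition (\ref{L3}) says that the third derivatives are bounded. For chains or lattices of identical oscillators with finite range interactions, $L$ and $L_3$ are bounded independently of the number of oscillators. The theorem has the usual consequence for the entropy.

\begin{cor}\label{ent}
If in addition $f_0\ge0$, then
$$
0\le\iint f(t)\ln\frac{f(t)}{\mm}\,dxdv\le4e^{-2\lambda t}\norm{f_0-\mm}_{B^2}^2 .
$$
\end{cor}

The next statement bounds the rate from above.

\begin{prop}\label{conv}
Let $\lambda>0$ and $C_0$ be such that all solutions of integral $1$ satisfy $\norm{f(t)-\mm}_{B^2}\le C_0e^{-\lambda t}\norm{f_0-\mm}_{B^2}$. Then $\int_0^T\gamma(x_t)dt\ge\lambda T-\ln C_0$ almost everywhere, for every $T$. Moreover, for any $(T,\theta)$ satisfying (\ref{GCC}), the best constant in (\ref{PI}) obeys
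$$
\lambda\le4C_0\Big(T+\frac1{\theta\bar\gamma}\Big)\alpha .
$$
\end{prop}

Thus neither (\ref{PI}) nor (\ref{GCC}) can be dropped. For \emph{every} $V$ and $\gamma$ as in the theorem, the best rate with prefactor $2$ is comparable to $\alpha$, with constants depending only on $L,T,\theta,\bar\gamma$. Constant frequencies show that the orders $\bar\gamma$ as $\bar\gamma\to0$ and $1/\bar\gamma$ as $\bar\gamma\to\infty$ are also optimal, and that $A$ must grow at least like $1/\theta$.

For constant $\gamma$, exponential decay was proved by H\'erau \cite{Her}, with a rate quadratic in the spectral gap and a constant involving the second and third derivatives of $V$. Dolbeault, Mouhot and Schmeiser \cite{DMS} enlarged the class of potentials. Lu and Wang \cite{LW} obtained a dimension-free rate of order $\alpha\gamma/(\alpha+L_-+\gamma^2)$ when $\Hess V\ge-L_-\Id$; see also \cite{EL}. For constant $\gamma$, Theorem \ref{main} recovers this rate with $L$ in place of $L_-$. These works use the coercivity of the collision operator at every point $x$.

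For a frequency which vanishes, Bernard and Salvarani \cite{BS} and Han-Kwan and L\'eautaud \cite{HKL} identified the role of geometric control on compact spaces, by non-constructive arguments. Evans and Moyano \cite{EM} gave explicit rates in total variation on the torus, for continuous $\gamma$. These rates deteriorate with $d$. The closest work is that of Dietert, H\'erau, Hutridurga and Mouhot \cite{DHHM}, which is quantitative and covers confining potentials, boundaries and other collision operators. It asks for a connected domain on which $\gamma$ is bounded below, which controls the trajectories and which carries its own weighted Poincar\'e inequality. The constants depend on the geometry of this domain. What is new in Theorem \ref{main} is that the rate is dimension-free, has the exact order in $\alpha$, and depends on $\gamma$ only through the three numbers $\bar\gamma,T,\theta$.

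Following Haraux \cite{Har}, we reduce the problem to an observability inequality for the Hamiltonian flow. If the indicator function of a set dissipates little, then (\ref{GCC}) and velocity averaging \cite{GLPS} show that it is close to a function in $H^{1/2}$. But an indicator function in $H^{1/2}$ is constant (see \cite{BBM}). Section \ref{S3} makes this quantitative. The averaging lemma is proved by a positive commutator, an idea used in \cite{JLT,AL}. We build the multiplier from creation and annihilation operators, as in \cite{Her}, which keeps it dimension-free. Section \ref{S4} gives the polynomial bound by composing small displacements, in the spirit of \cite{Hor}.

\tableofcontents

\section{Notations and functional analysis}

Multiplying $x$ and $t$ by $\sqrt L$ replaces $(L,L_3,\alpha,\bar\gamma,T)$ by
$$
(1,\ L_3L^{-3/2},\ \alpha/L,\ \bar\gamma/\sqrt L,\ T\sqrt L).
$$
Also (\ref{GCC}) remains true for the multiples of $T$. In proving Theorem \ref{main} we therefore assume
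$$
L=1,\qquad T\ge1,\qquad E=e^T/\theta,
$$
and we put $\sigma=\gamma/\bar\gamma\in[0,1]$.

We write $z=(x,v)$ and $\nabla=\nabla_z$. Integrals in $z$ and $L^p$ norms refer to the probability measure $\mm$, and $\norm\cdot$, $(\cdot,\cdot)$ refer to the real space $L^2$. For matrices, $|\cdot|$ is the Hilbert--Schmidt norm. The function $u=f/\mm$ solves $\D_tu+Ku=0$, where
$$
K=X+\gamma(1-\Pi),\qquad X=v\cdot\nabla_x-\nabla V\cdot\nabla_v,\qquad
\Pi u=\int u\,\mu_\infty\,dv .
$$
The group $U_tu=e^{-tX}u=u\circ\Phi_{-t}$ is unitary, and $e^{-tK}$ is a contraction semigroup which preserves the mean.

Let $a=\nabla_x$ and $b=\nabla_v$, so that $a_j^*=-\D_{x_j}+\D_jV$ and $b_j^*=-\D_{v_j}+v_j$. We set
$$
\nn=b^*b,\qquad\LL=\nabla^*\nabla=a^*a+b^*b,\qquad\Lambda^2=1+\LL,\qquad
\norm u_{H^r}=\norm{\Lambda^ru}.
$$
The operator $\LL$ is essentially self-adjoint on $C_0^\infty$ and commutes with $\nn$. It acts on vector fields componentwise. We have $\nabla\LL u=\LL\nabla u+\Hess H\,\nabla u$, and integration by parts gives
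\begin{equation}\label{boch}
\norm{\nabla^2u}^2\le\norm{\LL u}^2+\norm{\nabla u}^2,\qquad
\norm{\nabla^*Y}\le\norm Y_{H^1}.
\end{equation}
The Gaussian Poincar\'e inequality reads $\norm{(1-\Pi)u}\le\norm{bu}$. By Gronwall's lemma $\Phi_t$ is $e^{|t|}$-Lipschitz. With duality and interpolation, this gives
\begin{equation}\label{flow}
|\nabla U_tu|\le e^{|t|}U_t|\nabla u|,\qquad
\norm{U_tu}_{H^r}\le e^{|rt|}\norm u_{H^r}\quad(|r|\le1).
\end{equation}

Let $P_s=e^{-s\LL}$ be the semigroup of the diffusion $dZ_s=-\nabla H(Z_s)ds+\sqrt2\,dB_s$. We write $\EE_z$ when $Z_0=z$, and $\EE$ when $Z_0$ has law $\mm$. For $0<s\le1$ we shall use three classical estimates:
\begin{gather}
|\nabla P_sk|\le CP_s|\nabla k|,\qquad
|\nabla P_sk|\le Cs^{-1/2}\big(P_s|k|^{4/3}\big)^{3/4},\label{bis}\\
\EE|k(Z_s)-k(Z_0)|^4\le Cs^2\norm{\nabla k}_{L^4}^4 .\label{LZ}
\end{gather}
They hold, with numerical constants, for $k$ with values in a Hilbert space. Indeed $\nabla_zZ_r$ has operator norm at most $e^r$, which gives the first one. The second follows from H\"older's inequality and the formula of \cite{ElLi},
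$$
\nabla P_sk(z)=\EE_z[k(Z_s)\otimes\xi],\qquad
\xi=\frac1{\sqrt2\,s}\int_0^s(\nabla_zZ_r)^\top dB_r ,
$$
since $\EE_z|M\xi|^4\le Cs^{-2}|M|^4$ for every linear map $M$, by the Burkholder--Davis--Gundy inequality. Finally $k(Z_s)-k(Z_0)$ is half the difference of a forward and a backward martingale, each with quadratic variation $2\int_0^s|\nabla k(Z_r)|^2dr$ \cite{LZ}. The same inequality then gives (\ref{LZ}).

The two quadratic forms that we shall compare are
$$
\ee(u)=(u,(1-P_1)u),\qquad
\dd(u)=\int_0^T\norm{\sqrt\sigma(1-\Pi)U_tu}^2dt .
$$
The spectral theorem and (\ref{boch}) show that $g=P_1u$ satisfies
\begin{equation}\label{R}
\norm\rr\le C\sqrt{\ee(u)},\qquad\text{where}\quad\rr=|u-g|+|\nabla g|+|\nabla^2g| .
\end{equation}
Splitting $u=(u-g)+g$, we deduce for $0\le t\le T$
\begin{equation}\label{split}
\norm{(1-\Pi)U_tu}\le Ce^T\sqrt{\ee(u)},\qquad
|(u,\nabla^*Y)|\le C\sqrt{\ee(u)}\norm Y_{H^1}.
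\end{equation}

\section{Hypocoercivity for operator $K$.}\label{S3}

The hypocoercivity of $K$ rests on the following inequality, which does not use (\ref{PI}).

\begin{prop}\label{obs}
Under (\ref{GCC}), we have $\ee(u)\le\exp(CE^7)\,\dd(u)$ for all $u\in L^2$.
\end{prop}

Both forms are continuous on $L^2$ and vanish on constants. In this section and the next one we may therefore fix a bounded Borel function $u\ge0$, and we write $\ee=\ee(u)$, $\dd=\dd(u)$. The first ingredient is an averaging lemma, proved at the end of the section.

\begin{lem}\label{aver}
For all $k\in L^2$ and all families $(w_t)$ for which the right-hand side is finite,
\begin{gather}
\int_0^T\norm{(1+\nn)^{-1/2}U_tk}^2dt\le Ce^T\norm k_{H^{-1/2}}^2,\label{av1}\\
\norm{\int_0^TU_{-t}w_t\,dt}_{H^{1/2}}^2\le Ce^T\int_0^T\big(\norm{w_t}^2+\norm{\nabla_vw_t}^2\big)dt .\label{av2}
\end{gather}
\end{lem}

It allows us to discard the high frequencies.

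\begin{lem}\label{high}
Let $\eps=cE^{-2}$ with $c$ small enough, and $u_<=1_{\{\LL\le1/\eps\}}u$. Then
$$
\sqrt\ee\le CE\big(\sqrt\dd+\norm{\nabla u_<}\big).
$$
\end{lem}

\preuve Let $u_>=u-u_<$. By (\ref{GCC}) and (\ref{av1}),
$$
\theta\norm{u_>}^2\le\int_0^T\norm{\sqrt\sigma\,U_tu_>}^2dt
\le\dd(u_>)+Ce^T\sqrt\eps\norm{u_>}^2 .
$$
The last term is at most $\frac\theta2\norm{u_>}^2$. By (\ref{flow}) we have $\dd(u_>)\le2\dd+e^{2T}\norm{\nabla u_<}^2$. We conclude with $\ee\le\norm{u_>}^2+\norm{\nabla u_<}^2$. \fin

The main step is a bound on the local oscillation
$$
G_s(z)=\EE_z|u(Z_s)-u(z)|,\qquad0<s\le1 .
$$
By Jensen's inequality, $\norm{G_s}\le\sqrt{2\ee}$. The following estimate is much stronger for small $s$.

\begin{lem}\label{level}
For $0<\tau\le1$ and $0<s_0\le1$,
$$
\norm{P_\tau\int_{s_0}^1G_s\,\frac{ds}{s^{3/2}}}
\le CE^4\big(\tau^{-1}\sqrt\ee+s_0^{-1/2}\sqrt\dd\big).
$$
\end{lem}

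\preuve For $\ell>0$ put $u_\ell=1_{\{u>\ell\}}$, $g_\ell=P_1u_\ell$, $w_{t,\ell}=\sigma(\Pi U_tu_\ell-U_tg_\ell)$ and
$$
F_\ell=\frac1T\int_0^TU_{-t}w_{t,\ell}\,dt,\qquad
r_\ell=\frac1T\int_0^TU_{-t}\big(\sigma(1-\Pi)U_tu_\ell\big)dt .
$$
Then $F_\ell+r_\ell=\bar\sigma(u_\ell-g_\ell)$, where $\bar\sigma=\frac1T\int_0^T\sigma(x_t)dt\ge\theta$. Since $0\le g_\ell\le1$, the function $g_\ell+(F_\ell+r_\ell)/\theta$ is at least $1$ where $u_\ell=1$, and at most $0$ where $u_\ell=0$. So $u_\ell$ is its truncation to $[0,1]$. Truncation is $1$-Lipschitz. With $\Gamma_sk(z)=\EE_z|k(Z_s)-k(z)|^2$, we get
\begin{equation}\label{three}
G_s=\int_0^\infty\Gamma_su_\ell\,d\ell
\le\frac3{\theta^2}\int_0^\infty(\Gamma_sg_\ell+\Gamma_sr_\ell+\Gamma_sF_\ell)\,d\ell .
\end{equation}

For a family $(k_\ell)$, write $[k]=\int_0^\infty|k_\ell|^2d\ell$, which is a function of $z$. Jensen's inequality gives $[u-g]\le G_1$. Applying (\ref{bis}) to $u_\ell-u_\ell(z)$ gives $[\nabla g]\le CG_1$. In the same way
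$$
[(1-\Pi)U_tu](x,v)\le\int|U_tu(x,v)-U_tu(x,v')|\,\mu_\infty(v')dv',
$$
so that $\norm{\sigma[(1-\Pi)U_tu]}\le\sqrt2\norm{\sqrt\sigma(1-\Pi)U_tu}$. With (\ref{flow}) and (\ref{split}), we obtain
\begin{equation}\label{br}
\begin{gathered}
\norm{[\nabla g]}\le C\sqrt\ee,\qquad\norm{[r]}\le C\sqrt\dd,\\
\norm{[w_t]}+\norm{[F]}\le Ce^T\sqrt\ee,\qquad
\norm{[\nabla_vw_t]}\le Ce^{2T}\sqrt\ee .
\end{gathered}
\end{equation}
By (\ref{LZ}) with values in $L^2(d\ell)$, we have $\norm{\int\Gamma_sg_\ell\,d\ell}\le Cs\sqrt\ee$. Also $\int\Gamma_sr_\ell\,d\ell\le2[r]+2P_s[r]$. The first two terms of (\ref{three}) thus give admissible contributions.

For the third one we use duality. Let $\omega$ be a function lying between two positive constants, with $\norm\omega\le1$, and let $\psi=(P_\tau\omega)^{1/2}$. By (\ref{bis}) and H\"older's inequality, $|\nabla\psi|^2\le C\tau^{-1}(P_\tau\omega^2)^{1/2}$. Hence
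$$
\norm\psi_{L^4}\le1,\qquad\norm{\nabla\psi}_{L^4}^2\le C/\tau .
$$
Moving $\psi$ inside the difference, we find
$$
\int\psi^2\,\Gamma_sF_\ell\le4\big(\psi F_\ell,(1-P_s)(\psi F_\ell)\big)
+2\,\EE\big(F_\ell(Z_s)^2|\psi(Z_s)-\psi(Z_0)|^2\big).
$$
We integrate against $s^{-3/2}ds\,d\ell$. By the spectral theorem for the first term, and by Cauchy--Schwarz and (\ref{LZ}) for the second, the result is at most
$$
C\int_0^\infty\norm{\psi F_\ell}_{H^{1/2}}^2d\ell+C\tau^{-1}\norm{[F]} .
$$
Now $\psi F_\ell=\frac1T\int_0^TU_{-t}\big((U_t\psi)w_{t,\ell}\big)dt$. By (\ref{av2}), (\ref{flow}) and (\ref{br}), the last integral in $\ell$ is bounded by
$$
Ce^T\sup_{0\le t\le T}\int\Big((|U_t\psi|^2+|\nabla U_t\psi|^2)[w_t]+|U_t\psi|^2[\nabla_vw_t]\Big)
\le Ce^{4T}\tau^{-1}\sqrt\ee .
$$
Taking the supremum over $\omega$ proves the lemma. \fin

\noindent{\bf End of the proof of Proposition \ref{obs}.} We regularize $u$ in a nonlinear way, by setting
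$$
k_s=\int_0^\infty\chi(P_su_\ell)\,d\ell,\qquad\chi(p)=3p^2-2p^3 .
$$
On $[0,1]$ we have $|\chi(p)-p|\le p(1-p)$ and $\chi'(p)=6p(1-p)$. Moreover $P_su_\ell(1-P_su_\ell)\le\Gamma_su_\ell$, and $|\nabla P_su_\ell|\le Cs^{-1/2}$ by (\ref{bis}). Therefore
\begin{equation}\label{ks}
|u-P_su|+|k_s-P_su|+\sqrt s\,|\nabla k_s|\le CG_s .
\end{equation}
Given $M\ge1$, let $\bar u$ and $\bar k$ be the averages of $P_su$ and $k_s$ for the probability measure $ds/(Ms)$ on $[\eps e^{-M},\eps]$. On $\{\LL\le1/\eps\}$, the spectral multiplier which sends $u$ to $P_\eps\bar u$ is at least $e^{-2}$. Using (\ref{bis}), (\ref{ks}) and Lemma \ref{level}, we get
\begin{align*}
\norm{\nabla u_<}&\le C\norm{\nabla P_\eps\bar k}+C\eps^{-1/2}\norm{P_\eps(\bar u-\bar k)}\\
&\le\frac CM\norm{P_\eps\int_{\eps e^{-M}}^\eps G_s\frac{ds}{s^{3/2}}}
\le\frac{CE^6}M\big(\sqrt\ee+e^{M/2}\sqrt\dd\big).
\end{align*}
We insert this in Lemma \ref{high}. If $M$ is a large enough multiple of $E^7$, the term $\sqrt\ee$ is absorbed, and the proposition follows. \fin

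\preuve[of Lemma \ref{aver}] Estimate (\ref{av2}) is the dual of (\ref{av1}). By (\ref{flow}) and a summation over unit intervals, it is enough to prove (\ref{av1}) for $T=1$. We first show that
\begin{equation}\label{av0}
\int_0^1\norm{(1+\nn)^{-1/2}\Lambda U_tk}^2dt\le C\norm k_{H^{1/2}}^2 .
\end{equation}

We have $X=X_+-X_-$, where $X_+=b^*a$ and $X_-=a^*b$ is its adjoint. The relations $[b_i,b_j^*]=\delta_{ij}$ and $[a_i,a_j^*]=\D_{ij}^2V$ give
$$
X_-X_+-X_+X_-=a^*a-b^*(\Hess V)b .
$$
Decompose $w\in C_0^\infty$ as $\sum_{n\ge0}w_n$, with $\nn w_n=nw_n$. The operator $X_\pm$ changes $n$ into $n\pm1$, and
\begin{equation}\label{herm}
\begin{gathered}
\norm{X_+w_n}^2\le(n+1)\norm{aw_n}^2,\\
\norm{X_-w_n}^2\le\norm{X_+w_n}^2-\norm{aw_n}^2+n\norm{w_n}^2 .
\end{gathered}
\end{equation}
For $n\ge-1$ let $\phi_n=(1+\sqrt{n+1})^{-1}$ and $\bar\phi_n=(\phi_n+\phi_{n+1})/2$. With $w_{-1}=0$, define a symmetric operator $B$ by
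$$
(Bw)_n=\phi_nX_+w_{n-1}+\phi_{n+1}X_-w_{n+1}.
$$
By (\ref{herm}), $\norm{Bw}\le2\norm w_{H^1}$. Duality and interpolation give $|(Bw,w)|\le2\norm w_{H^{1/2}}^2$. We now use the identity
$$
(p-q,\phi_np+\phi_{n+1}q)=\bar\phi_n(\norm p^2-\norm q^2)+\tfrac12(\phi_n-\phi_{n+1})\norm{p-q}^2
$$
with $p=X_+w_{n-1}$ and $q=X_-w_{n+1}$. Since $\phi_n$ decreases, it gives with (\ref{herm})
\begin{align*}
(Xw,Bw)&\ge\sum_{n\ge0}\big(\bar\phi_{n+1}\norm{X_+w_n}^2-\bar\phi_{n-1}\norm{X_-w_n}^2\big)\\
&\ge\sum_{n\ge0}\Big(\big((n+1)\bar\phi_{n+1}-n\bar\phi_{n-1}\big)\norm{aw_n}^2-\sqrt n\norm{w_n}^2\Big).
\end{align*}
The coefficient of $\norm{aw_n}^2$ is the average over $m\in\{n,n+1\}$ of
$$
\frac{n+1}{1+\sqrt{m+2}}-\frac n{1+\sqrt m}
=\frac{1+(n+1)\sqrt m-n\sqrt{m+2}}{(1+\sqrt m)(1+\sqrt{m+2})}\ge\frac1{6(n+1)},
$$
because $(n+1)^2m\ge n^2(m+2)$ for $m\ge n$. As $\nn^{1/2}\le\Lambda$ and $1\le\Lambda$, we obtain
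$$
\norm{(1+\nn)^{-1/2}\Lambda w}^2=\norm w^2+\sum_{n\ge0}\frac{\norm{aw_n}^2}{n+1}
\le6(Xw,Bw)+7\norm w_{H^{1/2}}^2 .
$$
For $w=U_tk$ with $k\in C_0^\infty$, we have $2(Xw,Bw)=-\frac d{dt}(Bw,w)$. Integration in $t$ and (\ref{flow}) give (\ref{av0}), which extends to $H^{1/2}$ by density.

It remains to lower the Sobolev index by one. The case $r=-1/2$ of (\ref{flow}) means that
$$
e^{-|s|}\Lambda^{-1}\le U_{-s}\Lambda^{-1}U_s\le e^{|s|}\Lambda^{-1}.
$$
So $U_{-s}\Lambda^{-1}U_s-\Lambda^{-1}$ has norm at most $e^{|s|}-1$ from $H^{-1/2}$ to $H^{1/2}$. For $k\in L^2$, the curve $y(t)=U_{-t}\Lambda^{-1}U_tk$ is then Lipschitz from $[0,1]$ to $H^{1/2}$, with constant $C\norm k_{H^{-1/2}}$. Now
$$
U_tk=\Lambda U_t\Big(y(0)+\int_0^ty'(s)\,ds\Big),
$$
and (\ref{av1}) follows from (\ref{av0}) and Minkowski's inequality. \fin

\section{A polynomial bound.}\label{S4}

In this section we assume (\ref{L3}). We write $\wp$ for quantities of the form $C((1+L_3)E)^N$, and $\wp_\zeta$ for quantities of the form $C((1+L_3)E/\zeta)^N$. The constants $C$ and $N$ may change at each occurrence.

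\begin{prop}\label{obs2}
Under (\ref{GCC}) and (\ref{L3}), we have $\ee(u)\le\wp\,\dd(u)$ for all $u\in L^2$.
\end{prop}

By Lemma \ref{high}, we only have to control the derivative of $u$ along one vector field, namely $\nabla u_<$. We shall reproduce a small displacement along it, approximately, by changing the velocity at two different times. The error will be controlled by Lemma \ref{level}.

For a $C^1$ vector field, let $\norm W_*=\sup(|W|+|\nabla W|)$. The first lemma is a change of variables estimate of Ramer's type \cite{Ram}.

\begin{lem}\label{shift}
Let $W$ vanish outside a closed set $S$, with $\norm W_*\le\kappa\le c$. Put $m=\mm(S)$ and $\Theta(z)=z+W(z)$. Then for every $\Xi\ge0$ in $L^2$,
\begin{equation}\label{sh1}
\int_S\Xi\circ\Theta\le2\int_S\Xi+C\kappa^2\sqrt m\norm{1_S\Xi}\le C\sqrt m\norm{1_S\Xi}.
\end{equation}
Moreover, with $\rr$ as in (\ref{R}),
\begin{equation}\label{sh2}
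|(u,\nabla^*W)|\le2\int_S|u\circ\Theta-u|+C\kappa^2\sqrt m\norm{1_S\rr}.
\end{equation}
\end{lem}

\preuve As soon as $\kappa\le1/2$, the map $\Theta$ is a diffeomorphism preserving $S$. Its Jacobian with respect to $\mm$ is $j=\det(\Id+\nabla W)e^{H-H\circ\Theta}$, and
$$
|\ln j+\nabla^*W|\le|\nabla W|^2+\tfrac12|W|^2\le\kappa^2,\qquad\int_Sj=m .
$$
Applied to the fields $\pm W/(2\kappa)$, this gives $\int_S\exp(|\nabla^*W|/(2\kappa))\le3m$. The image of $\mm$ under $\Theta$ has density $\varrho=1/(j\circ\Theta^{-1})$, and $\int|\varrho-1|^8=\int|j-1|^8j^{-7}$. Both $j$ and $\varrho$ equal $1$ outside $S$. For $c$ small we deduce
$$
\norm{j-1}_{L^8}+\norm{\varrho-1}_{L^8}\le C\kappa m^{1/8},\qquad
\norm{1-j-\nabla^*W}\le C\kappa^2\sqrt m .
$$
Since $\varrho\le2+(\varrho-1)^2$, we get (\ref{sh1}). H\"older's inequality also gives
\begin{equation}\label{sh3}
\norm{1_S\,\Xi\circ\Theta}_{L^{4/3}}\le Cm^{1/4}\norm{1_S\Xi},
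\end{equation}
and the same holds for the maps $z+rW(z)$, $0\le r\le1$.

Consider the linear form
$$
I(k)=\int(k\circ\Theta-k)j-(k,\nabla^*W)=\int k\,(1-j-\nabla^*W).
$$
With $g=P_1u$, the second expression gives $|I(u-g)|\le C\kappa^2\sqrt m\norm{1_S\rr}$. By Taylor's formula and (\ref{sh3}), the same bound holds for
$$
I(g)=\int(g\circ\Theta-g-W\cdot\nabla g)j+\int(j-1)W\cdot\nabla g .
$$
Finally, (\ref{sh3}) and $u=(u-g)+g$ give $\norm{u\circ\Theta-u}_{L^{4/3}}\le Cm^{1/4}\norm{1_S\rr}$. Using $j\le2+(j-1)^2$ in the first expression of $I(u)$, we obtain (\ref{sh2}). \fin

Let $J_{s,t}(z)=\D x_t/\D v_s$ be the upper right block of $(\nabla\Phi_{t-s})(\Phi_sz)$. It is singular at conjugate times, whose number may grow with $d$. The next lemma provides a substitute for its inverse.

\begin{lem}\label{jac}
For all $z$, $t\in[0,T]$, $y\in\R^d$ and $0<\eta\le1/4$,
$$
\int_0^T\big|\eta^2(J_{s,t}J_{s,t}^\top+\eta^2)^{-1}y\big|^2ds\le\wp\sqrt\eta\,|y|^2 .
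$$
\end{lem}

\preuve The flow is symplectic, so $J(s):=J_{s,t}^\top$ equals $-J_{t,s}$. It solves $J''=-\Hess V(x_s)J$, with $J(t)=0$ and $J'(t)=-\Id$. Hence $J^\top J'$ is symmetric, and $R=(J^\top J+J'^\top J')^{1/2}$ satisfies $e^{-T}\le R\le e^T$.

Fix $s$. The matrix $(J'+iJ)R^{-1}$ is unitary, so it can be written $O_1e^{i\varphi}O_2$, with $O_1,O_2$ real orthogonal and $\varphi$ real diagonal. With $R_1=O_2R$ and $\Delta_r=\sin\varphi+r\cos\varphi$, this means that
$$
J(s)+rJ'(s)=O_1\Delta_rR_1 .
$$
For $0\le r\le\sqrt\eta$ and $s+r\le T$, this matrix is within $e^T\eta$ of $J(s+r)$ in operator norm. Comparing quadratic forms and inverting, we get
$$
\big(J(s+r)^\top J(s+r)+\eta^2\big)^{-1}\le3e^{2T}R_1^{-1}(\Delta_r^2+\eta^2)^{-1}(R_1^{-1})^\top .
$$
Entry by entry, $\int_0^{1/2}\eta^2(\Delta_r^2+\eta^2)^{-1}dr\le C\eta$. Also $|My|^2\le My\cdot y$ when $0\le M\le\Id$. Each interval of length $\sqrt\eta$ therefore contributes at most $Ce^{4T}\eta|y|^2$, and $2T/\sqrt\eta$ such intervals cover $[0,T]$. \fin

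We now put
$$
e_t(z)=u(z)-(\Pi U_tu)(x_t(z)),\qquad
\mathfrak e(z)=\Big(\int_0^T\sigma(x_t(z))\,e_t(z)^2dt\Big)^{1/2},
$$
so that $\norm{\mathfrak e}^2=\dd$.

\begin{lem}\label{atom}
Let $Y$ vanish outside a closed set $S$ of measure $m$, with $\norm Y_*\le1$. Let $0<\zeta\le1$ and $0<h\le1/\wp_\zeta$. Let $k$ be a $C^1$ function such that $\Xi=|u-k|+h\zeta|\nabla k|$ is in $L^2$. Then
$$
|(u,\nabla^*Y)|\le\frac\wp h\Big(\sqrt m\norm{1_S\mathfrak e}+\int_S\Xi\Big)
+\wp_\zeta\,h\sqrt m\norm{1_S(\rr+\Xi)} .
$$
\end{lem}

\preuve For $s,t\in[0,T]$, define the following functions of $z$:
$$
y=(\nabla x_t)Y,\qquad p=J_{s,t}^\top(J_{s,t}J_{s,t}^\top+\eta^2)^{-1}y .
$$
The vector $y$ does not depend on $s$, and $y-J_{s,t}p=\eta^2(J_{s,t}J_{s,t}^\top+\eta^2)^{-1}y$. We call $(s,t)$ \emph{regular} for $z$ if $|y-J_{s,t}p|\le\zeta$. By Lemma \ref{jac} we can fix $\eta=1/\wp_\zeta$ so that, for each $z$, the other pairs have measure at most $\theta^2T^2/2$. Set
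\begin{gather*}
z_1=\Phi_{-s}\big(x_s(z),v_s(z)+hp(z)\big),\qquad z_3=z+hY(z),\\
z_2=\Phi_{-t}\big(x_t(z_3),v_t(z_1)\big).
\end{gather*}

We claim that each $z_i$ has the form $z+W(z)$, where $W$ vanishes outside $S$ and $\norm W_*\le\wp_\zeta h$. Call \emph{size} of a tensor with three indices the largest Hilbert--Schmidt norm obtained by contracting one of the indices with a unit vector. By (\ref{L3}) and symmetry, $\nabla^3V$ has size at most $L_3$. Applying a matrix to one index multiplies the size by at most its operator norm. Duhamel's formula for the second variation of the flow then shows that $\nabla^2\Phi_t$ has size at most $\wp$ for $|t|\le T$. By the rules for differentiating products and inverses, $\norm p_*\le\wp_\zeta$. Moreover $\nabla\Phi_t$ is $\wp$-Lipschitz for the Hilbert--Schmidt norm. So conjugating a map $z+W(z)$ by $\Phi_t$ multiplies $\norm W_*$ by at most $\wp$. This proves the claim for $z_1$, and then for $z_2$. Lemma \ref{shift} thus applies to the $z_i$ and to their convex combinations.

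By Taylor's formula,
$$
|x_t(z_3)-x_t(z_1)-h(y-J_{s,t}p)|\le\wp_\zeta h^2 .
$$
For regular pairs we deduce $|z_1-z_2|\le2e^Th\zeta$, and hence
$$
|u(z_1)-u(z_2)|\le\Xi(z_1)+\Xi(z_2)+2e^T\int_0^1\Xi\big((1-r)z_1+rz_2\big)dr .
$$
Since $x_s(z)=x_s(z_1)$ and $x_t(z_2)=x_t(z_3)$, we have
$$
u(z)-u(z_3)=e_s(z)-e_s(z_1)+\big(u(z_1)-u(z_2)\big)+e_t(z_2)-e_t(z_3).
$$
We take absolute values and multiply by the weight
$$
\sigma(x_s(z))\sigma(x_t(z_3))=\sigma(x_s(z_1))\sigma(x_t(z_2)).
$$
By (\ref{GCC}), its integral over the regular pairs is at least $\theta^2T^2/2$ for almost every $z$. We integrate over the regular pairs and over $z\in S$. On the right we extend the integration to all pairs and use (\ref{sh1}) for fixed $(s,t)$. This gives
$$
\int_S|u(z_3)-u(z)|\le\wp\Big(\sqrt m\norm{1_S\mathfrak e}+\int_S\Xi\Big)+\wp_\zeta h^2\sqrt m\norm{1_S\Xi}.
$$
We conclude by (\ref{sh2}) with $W=hY$. \fin

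\noindent{\bf End of the proof of Proposition \ref{obs2}.} Let $Y=\nabla u_<$ and $n=\norm Y$. Then $n^2=(u,\nabla^*Y)$. The commutation formula for $\nabla$ and $\LL$ gives $\norm Y_{H^2}\le C\eps^{-1}n$.

We first cut $Y$ into pieces to which Lemma \ref{atom} applies. Let $\tau,\delta\in(0,1)$, and let $\chi_0$ be a fixed smooth cutoff, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For $i\in\mathbb Z$ put
\begin{gather*}
\Omega_i=\{2^{i-1}<|Y|\le2^i\},\qquad m_i=\mm(\Omega_i),\qquad q_i=P_\tau1_{\Omega_i},\\
S_i=\{q_i\ge\delta\},\qquad Y_i=\chi_0(q_i/\delta)\,P_\tau(1_{\Omega_i}Y).
\end{gather*}
Note that $\sum4^im_i\le4n^2$. The field $Y_i$ vanishes outside $S_i$, and $\norm{Y_i}_*\le C\tau^{-1/2}2^i$ by (\ref{bis}). By (\ref{bis}) again, the remainder $Y_i'=P_\tau(1_{\Omega_i}Y)-Y_i$ satisfies
$$
|Y_i'|+|\nabla Y_i'|\le C\tau^{-1/2}2^iq_i^{3/4}1_{\{q_i\le2\delta\}}
\le C\tau^{-1/2}\delta^{1/12}\,2^iq_i^{2/3}.
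$$
H\"older's inequality gives $\int q_i^{2/3}q_l^{2/3}\le m_i^{1/3}m_l^{2/3}$, so that
$$
\Big\Vert\sum_i2^iq_i^{2/3}\Big\Vert^2
\le2\sum_{i\le l}2^{-(l-i)/3}(4^im_i)^{1/3}(4^lm_l)^{2/3}\le Cn^2 .
$$
Thus $\sum Y_i$ converges in $H^1$. Since $\norm{Y-P_\tau Y}_{H^1}\le\sqrt\tau\norm Y_{H^2}$, we have
$$
\Big\Vert Y-\sum_iY_i\Big\Vert_{H^1}\le C\big(\eps^{-1}\sqrt\tau+\tau^{-1/2}\delta^{1/12}\big)n .
$$
Let $\beta=c/E$. We fix $\tau$ and then $\delta$, both of the form $1/\wp$, so that (\ref{split}) gives
\begin{equation}\label{nn}
n^2\le\beta n\sqrt\ee+\sum_i|(u,\nabla^*Y_i)| .
\end{equation}

Given $\zeta$ and $h$ as in Lemma \ref{atom}, let $s_0=(h\zeta)^2$ and let $k$ be the average of $k_s$ over $s\in[s_0,2s_0]$. By (\ref{ks}) and Lemma \ref{level}, the function $\Xi=|u-k|+h\zeta|\nabla k|$ satisfies
$$
\norm\Xi\le C\sqrt\ee,\qquad\norm{P_\tau\Xi}\le\wp\big(h\zeta\sqrt\ee+\sqrt\dd\big).
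$$
From $1_{S_i}\le q_i/\delta$ we get $\sum1_{S_i}\le1/\delta$, $\mm(S_i)\le m_i/\delta$ and $\sum2^i1_{S_i}\le2\delta^{-1}P_\tau|Y|$. Hence, for every $\Psi\in L^2$,
$$
\sum_i2^i\mm(S_i)^{1/2}\norm{1_{S_i}\Psi}\le\frac{2n}\delta\norm\Psi,\qquad
\sum_i2^i\int_{S_i}\Xi\le\frac{2n}\delta\norm{P_\tau\Xi}.
$$
We apply Lemma \ref{atom} to each $Y_i/(C\tau^{-1/2}2^i)$ and sum in (\ref{nn}). We obtain
$$
n\le(\beta+\wp\,\zeta+\wp_\zeta\,h)\sqrt\ee+\wp\,h^{-1}\sqrt\dd .
$$
We choose $\zeta$ and then $h$, both of the form $1/\wp$, so that the parenthesis is at most $3\beta$. If the constant $c$ in $\beta$ is small enough, Lemma \ref{high} completes the proof. \fin

\section{Proof of the Theorem and comments}

\preuve[of Theorem \ref{main}] By Propositions \ref{obs} and \ref{obs2}, we have $\ee\le A_0\dd$ on $L^2$, with $A_0=\exp(CE^7)$ in general and $A_0=\wp$ under (\ref{L3}).

Let us check that $\alpha\le1$. Let $\varphi$ be the first coordinate of $x$ minus its mean. Integration by parts gives $(\varphi,\D_1V)=1$ and $\norm{\D_1V}^2=\int\D_1^2V\le1$. So $1\le\norm\varphi^2\le1/\alpha$. The spectral gap of $\LL$ is therefore at least $\alpha$, and
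$$
\ee(u_0)\ge\tfrac\alpha2\norm{u_0}^2\qquad\text{for }u_0=f_0/\mm-1 .
$$

We now use the argument of \cite{Har}. Put $u(t)=e^{-tK}u_0$ and
$$
I=\int_0^T\norm{\sqrt\sigma(1-\Pi)u(t)}^2dt .
$$
The energy identity reads $\norm{u(T)}^2=\norm{u_0}^2-2\bar\gamma I$. Duhamel's formula gives $\norm{u(t)-U_tu_0}\le\bar\gamma\sqrt{TI}$ for $t\le T$, whence $\dd(u_0)\le(1+\bar\gamma T)^2I$. It follows that
$$
\norm{u(T)}\le e^{-\lambda_0T}\norm{u_0},\qquad
\lambda_0T=\frac{\alpha\bar\gamma}{2A_0(1+\bar\gamma T)^2}\le\frac18 .
$$
By iteration and contractivity, $\norm{u(t)}\le2e^{-\lambda_0t}\norm{u_0}$ for all $t\ge0$. Finally
$$
\lambda_0\ge\frac1{4A_0T^3}\,\frac{\alpha\bar\gamma}{1+\bar\gamma^2}
$$
and $T\le E$. Undoing the scaling gives the theorem. \fin

\preuve[of Corollary \ref{ent}] The solution remains a probability density, so its relative entropy is nonnegative. The inequality $\ln r\le r-1$ bounds the entropy by $\norm{f(t)-\mm}_{B^2}^2$. \fin

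\preuve[of Proposition \ref{conv}] No normalization of $L$ or $T$ is used here. Suppose that $\int_0^T\gamma(x_t)dt\le\kappa$ on a set $\Omega$ of positive measure. By Duhamel's formula, $e^{-TK}1_\Omega\ge e^{-T(X+\gamma)}1_\Omega\ge0$. Hence
$$
e^{-\kappa}\mm(\Omega)^{1/2}\le\norm{e^{-TK}1_\Omega}\le\mm(\Omega)+C_0e^{-\lambda T}\mm(\Omega)^{1/2}.
$$
Shrinking $\Omega$ gives $\kappa\ge\lambda T-\ln C_0$, which is the first assertion.

Let now $(T,\theta)$ satisfy (\ref{GCC}). Put $s=\lambda/(2C_0)$ and $R=(s+X+\gamma)^{-1}$. Then
$$
\norm R\le\int_0^\infty e^{-\theta\bar\gamma T\lfloor t/T\rfloor}dt\le T+\frac1{\theta\bar\gamma}.
$$
Since $X$ is skew-adjoint, we also have $\norm{\sqrt\gamma R\sqrt\gamma}\le1$. The reflection $v\mapsto-v$ conjugates $R$ to $R^*$.

Take $\varphi\in C_0^\infty(\R_x^d)+\R$ with mean zero, and let
$$
w=(s+K)^{-1}X\varphi=\varphi-s(s+K)^{-1}\varphi .
$$
The assumed decay gives $(w,\varphi)\ge\frac12\norm\varphi^2$. Since $K^*\varphi=-X\varphi$, we have $s(w,\varphi)=(w,X\varphi)$. Moreover $w=RX\varphi+R\gamma\Pi w$. As $X\varphi$ is odd in $v$ and $\gamma\Pi w$ is even,
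$$
(R\gamma\Pi w,X\varphi)=-(\gamma\Pi w,RX\varphi)
=(\gamma\Pi w,R\gamma\Pi w)-(\gamma\Pi w,\Pi w)\le0 .
$$
Therefore $\frac s2\norm\varphi^2\le(RX\varphi,X\varphi)\le\norm R\norm{\nabla\varphi}^2$. This is the second assertion. \fin

We close with two remarks.

\remark The precise form of the collision operator enters the proof of Theorem \ref{main} only through the energy identity and Duhamel's formula. One can replace $\gamma(1-\Pi)$ by any bounded mass-preserving operator $\cal Q$ on $L^2$ such that
$$
({\cal Q}u,u)\ge c_1\norm{\sqrt\gamma(1-\Pi)u}^2,\qquad
\norm{{\cal Q}u}\le C_1\norm{\gamma(1-\Pi)u}.
$$
The constant $A$ is then multiplied by a factor depending only on $c_1$ and $C_1$.

\remark The exponents $7$ and $N$ have not been optimized. We do not know whether the exponential dependence on $T\sqrt L$ is necessary, nor whether the polynomial bound holds without (\ref{L3}). For constant $\gamma$, only a lower bound on $\Hess V$ enters the rate of \cite{LW}. Our proof needs the upper bound too, through (\ref{flow}) and (\ref{herm}), and we do not know whether it can be removed when $\gamma$ vanishes.

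\end{document}
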